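\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\BQQ{{\overline{\mathbb Q}}}
\def\OO{\mathcal{O}}
\def\D{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\CG{\overline{G}}
\def\sF{\mathsf{F}}
\def\sV{\mathsf{V}}
\def\op{\mathrm{op}}
\def\Die{Dieudonn\'e }
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}

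\begin{document}
\title[Twisted Deligne modules: a short proof]
{A short proof of the equivalence theorem\\ for twisted Deligne modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne described ordinary abelian varieties over a finite field by lattices
with a Frobenius operator. Rybakov extended this description by means of an
explicit order in a cyclic algebra, built from an auxiliary number field.
We give a short proof of his equivalence, and we obtain the auxiliary fields
from a commutator with complex conjugation. His existence statement for
base fields of even degree turns out to be false in general. We give
counterexamples, an exact criterion, and a replacement that yields an
equivalence for every finite Galois stable set of Weil numbers.
\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Abelian varieties and lattices.}
The theorems of Tate and Honda classify abelian varieties over a finite field
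up to isogeny. To classify them up to isomorphism one looks for a substitute
for the homology lattice of a complex torus. Deligne~\cite{Del} found one for
ordinary varieties, and Centeleghe and Stix~\cite{CS15} found one over prime
fields, away from real Weil numbers. In~\cite{CS2} they treated all finite
fields, using lattices over the endomorphism ring of a suitable abelian
variety. Rybakov~\cite{Ry} showed that this ring can be taken to be an order
in a cyclic algebra with explicit generators. His theorem is the subject of
this paper.

Let $q=p^n$, and let $\Pi\subset\BQQ\subset\CC$ be a finite, nonempty, Galois
stable set of Weil $q$-numbers. Put
\[E=\QQ[t]\Big/\prod_{\pi\in\Pi}(t-\pi),\qquad R=\ZZ[F,q/F]\subset E,\]
where $F$ is the class of $t$. Let $\AV_\Pi$ be the category of abelian
varieties over $\FF_q$ whose Frobenius eigenvalues lie in $\Pi$. The algebra
$E$ acts on them up to isogeny, with $F$ acting as Frobenius.
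Fix an order $S$ with $R\subset S\subset E$, and let $\AV_S$ be the full
subcategory of varieties on which $S$ acts by endomorphisms. The main case is
$\AV_R=\AV_\Pi$. Fix also a finite set $\cL$ of primes different from $p$ that
contains every $\ell\ne p$ at which $S$ is not maximal.

\subsection{Twisted Deligne modules.}
Let $n_0,m_0\ge1$ and $\eps=\pm1$. We always write
\[m=nn_0m_0,\qquad \lambda=\eps F^{m_0}.\]

\begin{deff}\label{adm}\cite[Definition 1.10]{Ry}
A cyclic extension $L/\QQ$ of degree $m$ is \emph{admissible of type
$(n_0,m_0,\eps)$} if
\begin{enumerate}
\item $p$ is unramified in $L$, with residue degree $nm_0$;
\item the primes of $\cL$ split completely in $L$;
\item when $m>1$, exactly one prime $s$ ramifies in $L$, its ramification is
tame, and $\lambda$ is an $m$-th power in $E\otimes\QQ_s$;
\item when $\Pi$ has real elements, $L$ is imaginary and $\eps\pi^{m_0}<0$
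for every real $\pi\in\Pi$.
\end{enumerate}
\end{deff}

If $m>1$, the Kronecker--Weber theorem gives $L\subset\QQ(\zeta_s)$. Thus $m$
divides $s-1$, and $s$ is totally ramified.

Choose a generator $g$ of $\Gal(L/\QQ)$ whose $n_0$-th power is the Frobenius
at $p$, and form the cyclic $E$-algebra
\[\HH=\bigoplus_{i=0}^{m-1}(L\otimes E)\,G^i,\qquad
Gx=g(x)G\ \ (x\in L),\qquad G^m=\lambda.\]
Let $\rho\in\OO_L$ have valuation $1$ at one prime over $p$ and $0$ at the
others. Let $\beta\in\OO_L$ be a uniformizer at the prime over $s$, and let
$\omega\in E\otimes\QQ_s$ be an $m$-th root of $\lambda$. Since
$s\notin\cL\cup\{p\}$, it is a unit of $S\otimes\ZZ_s$. Choose $\alpha\in S$
congruent to $\omega$ modulo $s$. Put
\[\CG=\rho G^{-1},\qquad
H=\frac{\beta^{m-1}}{s}\sum_{i=1}^{m-1}(\alpha^{m-i}G^i-\alpha^m),\qquad
U=G^{nn_0}/F.\]
For $m=1$ there is no prime $s$, and we put $H=0$.

\begin{deff}\label{order}
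Let $\Lambda\subset\HH$ be the ring generated by $\OO_L\otimes S$, $G$, $\CG$,
$H$ and $U$. A \emph{twisted Deligne module} is a right $\Lambda$-module that
is free of finite rank over $\ZZ$ or, equivalently, locally free of finite rank
over $\OO_L$.
\end{deff}

The only generator that does not occur in~\cite{Ry} is $U$. If $m_0=1$, then
$U=\eps$, so $\Lambda$ is the order $\Lambda^{\max}$ of~\cite{Ry}, and our
modules form the category called $\mathrm{TDel}_{S,L,H}$ there.

\begin{thm}\label{main}
Let $L$ be admissible of any type. There is an abelian variety $A$ in $\AV_S$
with $\End(A)\cong\Lambda$ such that
\[\D(X)=\Hom_\ZZ(\Hom(X,A),\ZZ)\]
defines an equivalence between $\AV_S$ and the category of twisted Deligne
modules.
\end{thm}

For $m_0=1$ this is the equivalence of~\cite[Theorems 1.17 and 4.28]{Ry}.
For $m_0>1$ the target in~\cite{Ry} is a fibre product with the category of
\Die modules; adjoining $U$ makes the second factor unnecessary. The localized
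equivalences~\cite[Theorems 1.7 and 1.8]{Ry} are
Corollaries~\ref{invert_s} and~\ref{invert_p} below.

\subsection{Existence of admissible extensions.}
Let $\Delta\subset\BQQ^*$ be the group generated by $\Pi$ and $\cL$.

\begin{thm}\label{exist}\leavevmode
\begin{enumerate}
\item Let $\Pi\cap\RR=\emptyset$, and let $n>1$ be odd. There are infinitely
many admissible extensions of type $(1,1,1)$. (For $n=1$ there is exactly one,
namely $\QQ$.)
\item Let $\Pi\cap\RR=\emptyset$, and let $n$ be even. Admissible extensions of
type $(n_0,1,1)$ exist exactly when the finite criterion of Lemma~\ref{frob}
holds, and then there are infinitely many. The criterion holds if
\[\sqrt q\notin\Delta\cdot(\QQ(\Pi,\zeta_m)^*)^m.\tag{$*$}\]
\item For all $n$ and $\Pi$ there is a power $m_0$ of $2$ for which there are
infinitely many admissible extensions of type $(2,m_0,-1)$.
\end{enumerate}
\end{thm}

Part (3) makes~\cite[Theorem 1.12]{Ry} more precise. Together with
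Theorem~\ref{main} it has the following consequence, in which real Weil numbers
are allowed.

\begin{corollary}\label{always}
For all $q$ and $\Pi$, the category $\AV_\Pi$ is equivalent to the category of
twisted Deligne modules attached to some admissible extension.
\end{corollary}

\begin{rem}
The main theorem of~\cite{Ry}, Theorem~1.17, assumes $\Pi\cap\RR=\emptyset$ and
makes three assertions. Two of them, the equivalence and the existence of $L$
for odd $n$, are contained in Theorems~\ref{main} and~\ref{exist}(1). The third
is that for even $n$ there are always infinitely many extensions of type
$(2,1,1)$, called weakly $\Pi$-admissible. \emph{This assertion is false}:
Example~\ref{counter} refutes it for every even $n$. Theorem~\ref{exist}(2)
proves it for exactly those $\Pi$ for which it is true, and
Corollary~\ref{always} supplies an equivalence for the remaining ones.
\end{rem}

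\subsection{The method and earlier work.}
Theorem~\ref{main} rests on one computation: each completion of $\Lambda$ is a
full matrix ring over the ring that acts on Tate modules, or on \Die modules.
We use this twice. It identifies the Brauer class of $\HH$, so no Hasse
invariant at a finite place has to be computed. It also matches
$\Lambda$-lattices with abelian varieties, by the same argument at $p$ as at the
other primes. The rigid and quasi-free modules, wide varieties and products of
categories of~\cite{Ry} are not needed. In Theorem~\ref{exist} we write down the
Frobenius element of $s$. This replaces the estimates for degrees of Kummer
extensions in~\cite{Ry}, including those derived from~\cite{PS}.

Several ingredients are borrowed. Combining Tate's theorems with Morita
equivalence is the method of Centeleghe and Stix, and Theorem~\ref{general} is
a variant of~\cite[Theorem 1.4]{CS2} in which the order is prescribed; we prove
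it directly. The local modules in Proposition~\ref{local}, and the use of
matrix units there, come from~\cite{Ry}. Milne~\cite{MK} looked for such fields
$L$ inside $\QQ(\zeta_s)$. Rybakov found them with Chebotarev's theorem, by
playing CM fields against real radicals. Our Lemma~\ref{comm} extends the
classical fact that complex conjugation is central on CM fields.

\section{Preliminaries}
For a $\ZZ$-module $N$ we write $N_\ell=N\otimes\ZZ_\ell$ and
$N^\circ=N\otimes\QQ$. The prime $\ell$ may equal $p$ unless we exclude this.
A lattice in a vector space is understood to span it.

\subsection{Algebras.}
We use the following standard facts.
\begin{enumerate}
\item[(A1)] The cyclic algebra $(K'/K,g,\lambda)$ of a cyclic Galois algebra
$K'$ over a field $K$ is central simple. It splits if and only if $\lambda$ is
a norm from $K'$ \cite[\S30]{MO}, \cite[\S30.A]{KMRT}.
\item[(A2)] Two central simple algebras over a number field that are Brauer
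equivalent at every place are Brauer equivalent~\cite[\S32]{MO}.
\item[(A3)] In an unramified extension of local fields, every unit of the base
is the norm of a unit. A totally and tamely ramified extension of $\QQ_s$ of
degree $m$ has ring of integers $\ZZ_s[\varpi]$ with
$\varpi^m\in s\ZZ_s^*$ \cite[Chapter I]{CF}.
\item[(A4)] For a ring $C$, the functor $M\mapsto M^r$ is an equivalence from
$C$-modules to $\Mat_r(C)$-modules. The submodules of $M^r$ are the $P^r$, with
$P\subset M$ a submodule. A subring of $\Mat_r(C)$ that contains the matrix
units equals $\Mat_r(C')$, where $C'$ is the ring of entries of its elements.
\end{enumerate}

\begin{lemma}\label{trace}
Let $O'$ be a finite unramified Galois algebra over a complete discrete
valuation ring $O$. The ring $\End_O(O')$ is generated by $O'$ and the Galois
group.
\end{lemma}
\begin{proof}
The trace form is perfect, so the maps $x\mapsto a\Tr(bx)$ with $a,b\in O'$
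span $\End_O(O')$. The trace is the sum of the elements of the group.
\end{proof}

\subsection{Tate--Honda theory.}
\begin{thm}\label{TH}\cite{Ta66,Ho,WM}
Up to isogeny, $\AV_\Pi$ is a semisimple category with one simple object
$B_\pi$ for each factor $\QQ(\pi)$ of $E$. The division algebra
$\End^\circ(B_\pi)$ has centre $\QQ(\pi)$ and is nonsplit at every real place.
\end{thm}

For each $\ell$ we define an $S_\ell$-algebra $C_\ell$ and a contravariant
functor $M_\ell$. If $\ell\ne p$, put
\[C_\ell=S_\ell,\qquad M_\ell(X)=\Hom_{\ZZ_\ell}(T_\ell(X),\ZZ_\ell).\]
Let $W=W(\FF_q)$, and let $\sigma$ denote the Frobenius of Witt vectors.
Consider the cyclic algebra over $E_p$ generated by $W\otimes_{\ZZ_p}E_p$ and
an element $\sF$, with $\sF a=\sigma(a)\sF$ for $a\in W$ and $\sF^n=F$. Let
$C_p$ be its order generated by $W$, $S$, $\sF$ and $\sV=p\sF^{-1}$. Let
$M_p(X)$ be the contravariant \Die module.

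In all cases $C_\ell^\circ$ is a product of central simple algebras over the
factors of $E_\ell$. It acts on $M_\ell(X)^\circ$ from the left for $X$ in
$\AV_\Pi$, and $C_\ell$ preserves $M_\ell(X)$ for $X$ in $\AV_S$.

\begin{thm}\label{Tate}\cite{Ta66,WM}
For $X,Y$ in $\AV_S$ and every prime $\ell$,
\[\Hom(X,Y)_\ell=\Hom_{C_\ell}(M_\ell(Y),M_\ell(X)).\]
\end{thm}

\begin{lemma}\label{lattices}
Let $X$ be in $\AV_\Pi$. Let $P_\ell\subset M_\ell(X)^\circ$ be $C_\ell$-stable
lattices, equal to $M_\ell(X)$ for almost all $\ell$. There are $Y$ in $\AV_S$
and a quasi-isogeny $X\to Y$ that identifies $M_\ell(Y)$ with $P_\ell$ for all
$\ell$.
\end{lemma}
\begin{proof}
After scaling by an integer we have $P_\ell\subset M_\ell(X)$ for all $\ell$.
By Galois theory for $\ell\neq p$ and \Die theory for $\ell=p$, the quotients
$M_\ell(X)/P_\ell$ define a finite subgroup scheme $Z\subset X$ with
$M_\ell(X/Z)=P_\ell$; see~\cite{Wa}. Put $Y=X/Z$. Theorem~\ref{Tate}, applied
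with $R$ in place of $S$, shows that $S$ acts on $Y$.
\end{proof}

Taking $P_\ell=C_\ell M_\ell(X)$, we see that every isogeny class in $\AV_\Pi$
meets $\AV_S$.

\section{The equivalence theorem}
\subsection{Orders that are locally matrix rings.}
Fix an integer $d\geq 1$. Theorem~\ref{main} needs only $d=1$. The category
$\AV_S[1/d]$ has the objects of $\AV_S$ and the morphisms $\Hom(X,Y)[1/d]$.
A \emph{lattice} over a $\ZZ[1/d]$-algebra is a module that is free of finite
rank over $\ZZ[1/d]$.

\begin{thm}\label{general}
Let $A_0$ be in $\AV_\Pi$, and let $\Gamma\supset S$ be an order in
$\End^\circ(A_0)$. Suppose that for each $\ell\nmid d$ we are given an
isomorphism of $S_\ell$-algebras $\Gamma_\ell\cong\Mat_r(C_\ell)$, where $r$
may depend on $\ell$. Then there is $A$ in $\AV_S$, isogenous to $A_0$, such
that
\begin{enumerate}
\item $\End(A)[1/d]=\Gamma[1/d]$, and for $\ell\nmid d$ there is a natural
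isomorphism of left $\Gamma_\ell$-modules $\Hom(X,A)_\ell\cong M_\ell(X)^r$;
\item the functor $\D(X)=\Hom_\ZZ(\Hom(X,A),\ZZ[1/d])$ is an equivalence from
$\AV_S[1/d]$ to the category of right $\Gamma[1/d]$-lattices.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\ell\nmid d$. Both $M_\ell(A_0)^\circ$ and the space of rows
$(C_\ell^\circ)^r$ are modules over
$C_\ell^\circ\otimes_{E_\ell}(\Gamma_\ell^\circ)^\op$. In both cases the
$C_\ell^\circ$-linear endomorphisms are the elements of $\Gamma_\ell^\circ$; for
the first module this is Theorem~\ref{Tate}. So both modules have endomorphism
ring $E_\ell$, and are therefore simple over each factor of $E_\ell$. Over such
a factor the tensor product is a simple algebra, and has only one simple
module. Hence the two modules are isomorphic.

It follows that $M_\ell(A_0)^\circ$ contains a lattice $P_\ell$ isomorphic to
$C_\ell^r$ as a $(C_\ell,\Gamma_\ell)$-bimodule. For almost all $\ell$ we may
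take $P_\ell=M_\ell(A_0)$. Indeed, suppose that $\ell\ne p$, that $S_\ell$ is
maximal, and that $\Gamma$ preserves $M_\ell(A_0)$. By (A4),
$M_\ell(A_0)\cong I^r$ for a fractional ideal $I$ of $S_\ell$, and $I$ is
principal. For $\ell\mid d$ take any $C_\ell$-stable lattice.

Lemma~\ref{lattices} gives $A$ with $M_\ell(A)=P_\ell$. For $\ell\nmid d$,
Theorem~\ref{Tate} gives $\End(A)_\ell=\Gamma_\ell$ and
\[\Hom(X,A)_\ell=\Hom_{C_\ell}(C_\ell^r,M_\ell(X))=M_\ell(X)^r.\]

(2) Duality exchanges left and right lattices, so we show that
$\Hom(-,A)[1/d]$ is an anti-equivalence onto left lattices. By (1) and
Theorem~\ref{Tate}, its effect on morphisms, completed at $\ell\nmid d$, is
\[\Hom_{C_\ell}(M_\ell(Y),M_\ell(X))\longrightarrow
\Hom_{\Mat_r(C_\ell)}(M_\ell(Y)^r,M_\ell(X)^r).\]
This is bijective by (A4). So the functor is fully faithful.

Let $D$ be a left $\Gamma[1/d]$-lattice. The simple modules over the semisimple
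algebra $\End^\circ(A)$ are the $\Hom^\circ(B_\pi,A)$. Hence we can identify
$D^\circ$ with $\Hom^\circ(X,A)$ for some $X$ in $\AV_S$. For $\ell\nmid d$,
(A4) shows that $D_\ell\subset(M_\ell(X)^\circ)^r$ has the form $Q_\ell^r$,
where $Q_\ell$ is a $C_\ell$-stable lattice, equal to $M_\ell(X)$ for almost all
$\ell$. Put $Q_\ell=M_\ell(X)$ for $\ell\mid d$. Lemma~\ref{lattices} gives $Y$
with $M_\ell(Y)=Q_\ell$. The lattices $\Hom(Y,A)[1/d]$ and $D$ in $D^\circ$
have the same completions, so they are equal.
\end{proof}

\subsection{The completions of $\Lambda$.}
\begin{prop}\label{local}
Let $L$ be admissible. Then $\Lambda$ is an order in $\HH$, and there are
isomorphisms of algebras over $S_\ell$ and $S_p$
\[\Lambda_\ell\cong\Mat_m(C_\ell)\quad(\ell\ne p),\qquad
\Lambda_p\cong\Mat_{m/n}(C_p).\]
\end{prop}
\begin{proof}
For each $\ell$ we define a free right $C_\ell$-module $N$ and a homomorphism of
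$E_\ell$-algebras $\HH_\ell\to\End_{C_\ell}(N)^\circ$. It is injective by (A1),
and we show that it maps $\Lambda_\ell$ onto $\End_{C_\ell}(N)$.

Let $\Sigma=\bigoplus_{i=0}^{m-1}(\OO_L\otimes S)G^i$. We have
$H\in\Sigma_\ell$ for $\ell\ne s$. For $\ell\ne p$ the elements $F$ and $G$ are
units of $\Sigma_\ell$, so $\CG,U\in\Sigma_\ell$. Thus
$\Lambda_\ell=\Sigma_\ell$ for $\ell\ne p,s$, and the isomorphisms at $p$ and
$s$ will show that $\Lambda/\Sigma$ is finite, that is, $\Lambda$ is an order.

\smallskip\noindent\emph{The case $\ell\ne p,s$.}
Put $N=\OO_L\otimes S_\ell$. The unit $\lambda$ is the norm of some $w\in N^*$.
Indeed, if $\ell\in\cL$, then $N=S_\ell^m$ and we take
$w=(\lambda,1,\dots,1)$. Otherwise $S_\ell$ is maximal and (A3) applies. Let
$\OO_L\otimes S$ act by multiplication, and $G$ as $wg$. The image of
$\Sigma_\ell$ is generated by the multiplications and $g$. By
Lemma~\ref{trace} for $\OO_L\otimes\ZZ_\ell$, it is $\End_{S_\ell}(N)$.

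\smallskip\noindent\emph{The case $\ell=s$.}
Use the same construction with $w=\omega$. The module $N$ has the basis
$1,\varpi,\dots,\varpi^{m-1}$, with $\varpi$ as in (A3). The operator $\Tr/m$,
where $\Tr=\sum g^i$, is the projection onto the first basis vector. Hence
\[h=\varpi^{-1}(1-\Tr/m)\]
kills $1$ and sends $\varpi^i$ to $\varpi^{i-1}$ for $0<i<m$. Replacing $\alpha$
by $\omega$ changes $H$ by an element of $\Sigma_s$, and turns it into
\[\frac{\beta^{m-1}}{s}\,\lambda(\Tr-m)
=-\frac{m\lambda\beta^{m-1}\varpi}{s}\,h.\]
The coefficient of $h$ is a unit of $N$. So the image of $\Lambda_s$ is
generated by the multiplications, $g$ and $h$. It preserves $N$ and contains
$S_s$ and the matrix units $\varpi^i(1-\varpi h)h^j$, $0\le i,j<m$. Therefore it
is $\End_{S_s}(N)$.

\smallskip\noindent\emph{The case $\ell=p$.}
Let $W'=W(\FF_{q^{m_0}})$. Identify $\OO_L\otimes\ZZ_p$ with $(W')^{n_0}$ so
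that
\[g(a_1,\dots,a_{n_0})=(\sigma a_{n_0},a_1,\dots,a_{n_0-1})\]
and $\rho$ is a unit times $(1,\dots,1,p)$. This unit does not affect
$\Lambda_p$, and we drop it. By (A3) there is $\mu\in(W')^*$ with norm $\eps$ in
$\ZZ_p$. On $P=W'\otimes_WC_p$ consider the operator
\[\phi(a\otimes x)=\mu\sigma(a)\otimes\sF x.\]
It satisfies $\phi^{nm_0}=\lambda$, and $p\phi^{-1}$ preserves $P$. Let
$N=P^{n_0}$. Let $(W')^{n_0}$ act coordinatewise, and put
\[G(x_1,\dots,x_{n_0})=(\phi x_{n_0},x_1,\dots,x_{n_0-1}).\]
Then $G^{n_0}$ is $\phi$ on each summand, the relations of $\HH$ hold, and
\[\CG(x_1,\dots,x_{n_0})=(x_2,\dots,x_{n_0},p\phi^{-1}x_1).\]
On each summand $U=\phi^n/F$ is a unit of $W'$ times $\sigma^n\otimes1$. Thus
$\Lambda_p$ preserves $N$.

The image of $\Lambda_p$ contains the projections onto the summands. Composing
them with $G$ and $\CG$ gives the identity maps between neighbouring summands,
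in both directions. By Lemma~\ref{trace}, $W'$ and $U$ generate
$\End_W(W')\otimes1$ on each summand. So a $W$-basis of $W'$ containing $1$
gives a $C_p$-basis of $N$ whose matrix units all lie in the image. The ring of
entries contains $W$ and $S$. It also contains $\sF$ and $\sV$, because
$\mu^{-1}\phi$ and $p\phi^{-1}\mu$ send $1\otimes1$ to $1\otimes\sF$ and
$1\otimes\sV$. By (A4), the image is $\Mat_{m/n}(C_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ be the product of the $B_\pi$. By Theorem~\ref{Tate},
\[\End^\circ(B)_\ell=\End_{C_\ell^\circ}(M_\ell(B)^\circ)^\op,\]
which is Brauer equivalent to $C_\ell^\circ$ over each factor of $E_\ell$.
By Proposition~\ref{local}, so is $\HH_\ell$. At a real place of $E$ the algebra
$\End^\circ(B)$ is nonsplit. So is $\HH$, because $\lambda$ is negative there,
while norms from $L\otimes\RR\cong\CC^{m/2}$ are not.

By (A2), each factor of $\HH$ is a matrix algebra
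$\Mat_{d_\pi}(\End^\circ(B_\pi))$. Hence $\HH\cong\End^\circ(A_0)$ over $E$,
where $A_0=\prod B_\pi^{d_\pi}$. Apply Theorem~\ref{general} with
$\Gamma=\Lambda$ and $d=1$.
\end{proof}

\subsection{Inverting one prime.}
This subsection is not used later. Let $M_*(X)=\Hom_W(M_p(X),W)$ be the
covariant \Die module. The trace of $W/\ZZ_p$ identifies it with the
$\ZZ_p$-dual of $M_p(X)$.

\begin{corollary}\label{invert_s}
Let $S=R$. Let $L$ be cyclic of degree $n$ and ramified only at $s$, and let it
satisfy conditions \textup{(1)} and \textup{(2)} of Definition~\ref{adm} for the
type $(1,1,1)$. Suppose that the factors of $\HH$ are Brauer equivalent to the
$\End^\circ(B_\pi)$. Let $\Gamma\subset\HH$ be the order generated by $\OO_L$,
$G$ and $pG^{-1}$. Then there is an equivalence $\D$ from $\AV_\Pi[1/s]$ to the
category of right $\Gamma[1/s]$-lattices, with isomorphisms
\[\D(X)_\ell\cong T_\ell(X)\otimes\OO_L\quad(\ell\ne p,s),\qquad
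\D(X)_p\cong M_*(X)\]
of $R_\ell\otimes\OO_L$-modules and of \Die modules respectively.
\end{corollary}
\begin{proof}
As above, $\HH\cong\End^\circ(A_0)$ for some $A_0$. For $\ell\ne s$, the proof
of Proposition~\ref{local} uses only conditions (1) and (2), and does not need
$H$. With $\rho=p$ it gives $\Gamma_\ell=\End_{R_\ell}(\OO_L\otimes R_\ell)$
for $\ell\neq p,s$, and $\Gamma_p=C_p$. Apply Theorem~\ref{general} with $d=s$.
Its first part identifies $\Hom(X,A)_\ell$ with $\OO_L\otimes M_\ell(X)$ and
$\Hom(X,A)_p$ with $M_p(X)$. Now dualize, using the perfect trace form on
$\OO_L\otimes\ZZ_\ell$.
\end{proof}

Right $\Gamma$-lattices are the generalized Deligne modules of~\cite{Ry}, and
every $\Gamma[1/s]$-lattice is the localization of one. So this
is~\cite[Theorem 1.7]{Ry}.

An order with a balanced structure in the sense of~\cite{Ry} is isomorphic to
$\Mat_m(S_\ell)$ at every $\ell\ne p$. So the next statement
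contains~\cite[Theorem 1.8]{Ry}.

\begin{corollary}\label{invert_p}
In Theorem~\ref{general} let $d=p$. Then $X\mapsto(\D(X),M_*(X))$ is an
equivalence from $\AV_S$ to the category of pairs $(D,M)$, where $D$ is a right
$\Gamma[1/p]$-lattice and $M$ is a $C_p$-stable lattice in
$\Hom_{\Gamma_p}(M_p(A)^\circ,D\otimes\QQ_p)$.
\end{corollary}
\begin{proof}
The evaluation map
$M_p(A)^\circ\otimes_{\Gamma_p}\Hom^\circ(X,A)_p\to M_p(X)^\circ$ is bijective
for $X=A$. It is then bijective for all $X$, since up to isogeny $X$ is a
summand of a power of $A$. Its dual identifies
$\Hom_{\Gamma_p}(M_p(A)^\circ,\D(X)\otimes\QQ_p)$ with $M_*(X)^\circ$.

By Theorem~\ref{general}, a pair thus amounts to an object $X$ of $\AV_S[1/p]$
with a stable lattice in $M_*(X)^\circ$. By Lemma~\ref{lattices}, every such
lattice is $M_*(Y)$ for some $Y$ isomorphic to $X$ in $\AV_S[1/p]$. By
Theorem~\ref{Tate}, an element of $\Hom(X,Y)[1/p]$ lies in $\Hom(X,Y)$ exactly
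when it maps $M_*(X)$ into $M_*(Y)$.
\end{proof}

\section{Admissible field extensions}
In this section roots of positive real numbers are taken positive unless we say
otherwise. Other roots are chosen arbitrarily. We write $\mu_m$ for the group
of $m$-th roots of unity.

\subsection{Frobenius elements.}
\begin{lemma}\label{frob}
Let $m>1$. A cyclic extension of degree $m$ with properties \textup{(1)--(3)}
of Definition~\ref{adm} exists if and only if some $\tau\in\Gal(\BQQ/\QQ)$
satisfies the following conditions:
\begin{enumerate}
\item[(a)] $\tau$ fixes $\mu_m$ and $\ell^{1/m}$ for all $\ell\in\cL$;
\item[(b)] the root of unity $\tau(p^{1/m})/p^{1/m}$ has order $nm_0$;
\item[(c)] for each $\pi\in\Pi$, every power of $\tau$ that fixes $\pi$ also
fixes $(\eps\pi^{m_0})^{1/m}$.
\end{enumerate}
In this case there are infinitely many such extensions. If $\tau$ moves
$(-1)^{1/m}$, infinitely many of them are imaginary.
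\end{lemma}
\begin{proof}
The conditions depend only on the restriction of $\tau$ to the finite Galois
extension $\Omega/\QQ$ generated by $\Pi$, $\mu_{2m}$ and the radicals above.

Let $s\notin\cL\cup\{p\}$ be a prime with $s\equiv1\pmod m$, and let
$L\subset\QQ(\zeta_s)$ have degree $m$. Fix a place of $\BQQ$ over $s$ and a
Frobenius element $\tau$ in its decomposition group. Then $\tau$ fixes $\mu_m$,
and for an integer $a$ prime to $s$ we have
\[\tau(a^{1/m})/a^{1/m}\equiv a^{(s-1)/m}\]
at this place. So the left side has the same order as the class of $a$ in
$\Gal(L/\QQ)=\FF_s^*/(\FF_s^*)^m$. For a prime $a$ this order is its residue
degree in $L$. For $a=-1$ it is the order of complex conjugation on $L$. Thus
(1) and (2) are equivalent to (a) and (b).

Property (3) says that each element of the decomposition group that fixes some
$\pi\in\Pi$ also fixes $(\eps\pi^{m_0})^{1/m}$. This implies (c), and it is
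equivalent to (c) if $s$ is unramified in $\Omega$.

Every extension with properties (1)--(3) has the above form, so the conditions
are necessary. Conversely, let $\tau$ satisfy them. By Chebotarev's theorem,
$\tau|_\Omega$ is a Frobenius element for infinitely many primes
$s\notin\cL\cup\{p\}$ that are prime to $m$ and unramified in $\Omega$. They
satisfy $s\equiv1\pmod m$ by (a), and they give distinct fields $L$.
\end{proof}

\subsection{A commutator with complex conjugation.}
\begin{lemma}\label{comm}
For every $\zeta\in\mu_m$ there is $\tau\in\Gal(\BQQ/\QQ)$ that fixes
$\ell^{1/m}$ for all $\ell\in\cL$ and has the following property. If $a\in\ZZ$
and all conjugates $y$ of $x\in\BQQ$ satisfy $|y|^2=p^{a/m}$, then
$\tau(x)=\zeta^ax$. In particular, $\tau$ fixes all roots of unity and all
$\pi\in\Pi$, and
\[\tau(p^{1/m})=\zeta^2p^{1/m},\qquad\tau(\pi^{1/m})=\zeta^n\pi^{1/m}.\]
\end{lemma}
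\begin{proof}
By a theorem of Besicovitch~\cite{Be}, the positive $m$-th roots of $k$ distinct
primes generate a field of degree $m^k$. We recall the well-known proof by
traces. If $z>0$ has degree $e>1$ and $z^m\in\QQ$, then its norm is $\pm z^e$.
So its minimal polynomial is $t^e-z^e$, and its trace is zero. Given a linear
relation among the $m^k$ monomials in the roots with exponents less than $m$,
divide by one monomial and take the trace. Its coefficient must vanish.

Hence there is $\gamma\in\Gal(\BQQ/\QQ)$ that fixes every $\ell^{1/m}$,
$\ell\in\cL$, and multiplies $p^{1/m}$ by $\zeta^{-1}$. Let $c$ be complex
conjugation, and put
\[\tau=c\gamma c\gamma^{-1}.\]
Suppose that all conjugates $y$ of $x$ satisfy $y\,c(y)=u$, and that
$\xi=\gamma(u)/u$ is a root of unity. Then
\[\gamma c\gamma^{-1}(x)=\gamma\bigl(u/\gamma^{-1}(x)\bigr)=\xi u/x=\xi\,c(x),\]
so $\tau(x)=\xi^{-1}x$. For $x=\ell^{1/m}$ we have $\xi=1$, and for $u=p^{a/m}$
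we have $\xi=\zeta^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
(1) Here $m=n$ is odd. Take $\zeta$ of order $n$ in Lemma~\ref{comm}. Then
$\zeta^2$ has order $n$ and $\zeta^n=1$, so $\tau$ satisfies (a)--(c).

\smallskip
(2) The first assertion is Lemma~\ref{frob}. Assume $(*)$. Put
$K=\QQ(\Pi,\zeta_m)$, and let $k$ be the order of $p$ in $K^*/\Delta(K^*)^m$.
Since $p^n=\pi\bar\pi\in\Delta$, it divides $n$. For $\zeta$ of order $n$, the
automorphism of Lemma~\ref{comm} fixes $K(\Delta^{1/m})$ and multiplies
$p^{1/m}$ by a root of unity of order $n/2$. So $n/2$ divides $k$, and $(*)$
forces $k=n$. By Kummer theory, adjoining $p^{1/m}$ to $K(\Delta^{1/m})$ gives a
cyclic extension of degree $n$. Any lift of a generator of its Galois group
satisfies (a)--(c).

\smallskip
(3) We correct the commutator by a second automorphism $\theta$. Let $K$ be the
Galois number field generated by $\mu_{4n}$ and the $2n$-th roots of the
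elements of $\Pi\cup\cL\cup\{p\}$, and let $k=[K:\QQ]$. Choose a prime
\[b\equiv-1\pmod{8np\textstyle\prod_{\ell\in\cL}\ell},\]
and let $\theta$ be the $k$-th power of a Frobenius element at $b$. It fixes
$K$, so $4n$ divides $b^k-1$. Choose a power $m_0\ge2$ of $2$ such that
$(b^k-1)/m$ is an odd integer, where $m=2nm_0$. Then $\theta$ fixes $\mu_m$ and
$\theta(\zeta_{2m})=-\zeta_{2m}$.

Let $a\in\cL\cup\{p\}$. By quadratic reciprocity $a$ is a square modulo $b$, so
it has odd order in $\FF_b^*$. By Hensel's lemma it has a $2^j$-th root in
$\QQ_b$, where $2^j$ is the largest power of $2$ dividing $m$. Thus $\theta$
fixes the $2^j$-th roots of $a$. It also fixes the $n$-th roots of $a$, which
lie in $K$. Since $m$ is the least common multiple of $2^j$ and $n$, it fixes
$a^{1/m}$.

Take $\tau$ from Lemma~\ref{comm} with $\zeta$ of order $m$. Then $\tau\theta$
satisfies (a), and it satisfies (b) because $\zeta^2$ has order $nm_0$. The
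number $x=\zeta_{2m}\pi^{1/2n}$ is an $m$-th root of $-\pi^{m_0}$, and its
conjugates $y$ have $|y|^2=p^{1/2}$. Hence $\tau(x)=\zeta^{m/2}x=-x$. Also
$\theta(x)=-x$, so $\tau\theta$ fixes $x$. This is (c) for $\eps=-1$.

Finally, $\tau\theta$ moves $\zeta_{2m}$, so Lemma~\ref{frob} gives infinitely
many imaginary fields. They satisfy condition (4), because $m_0$ is even.
\end{proof}

\subsection{Counterexamples in even degree.}
\begin{ex}\label{counter}
Let $n$ be even, and suppose that $\sqrt q$ lies in the group generated by
$\Pi\cap\QQ(\zeta_{2n})$. Then there is no admissible extension of type
$(2,1,1)$. Indeed, its ramified prime would satisfy $s\equiv1\pmod{2n}$, so
$\QQ(\zeta_{2n})$ would embed in $\QQ_s$. By condition (3), $\sqrt q=p^{n/2}$
would be a $2n$-th power modulo $s$. The residue degree of $p$ in $L$ would then
divide $n/2$, contrary to condition (1).

This happens for sets $\Pi$ without real elements. If $p\equiv1\pmod4$, write
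$p=z\bar z$ in $\ZZ[i]$, and let $\Pi$ consist of
\[\pi_1=z^n,\qquad\pi_2=i\bar z^{\,n},\qquad\pi_3=i\sqrt q\]
and their conjugates. Then $\pi_1\pi_2/\pi_3=\sqrt q$. For $q=25$ this reads
\[(3+4i)(4+3i)/(5i)=5.\]
If $6$ divides $n$, one conjugacy class suffices, for any $p$: the Weil number
$\pi=\zeta_3\sqrt q$ satisfies $\pi^2/\bar\pi=\sqrt q$.
\end{ex}

\begin{rem}
The proof of~\cite[Theorem 1.17(2)]{Ry} depends
on~\cite[Proposition 4.14(1)]{Ry}, which places $x=\pi^{1/2n}$ in a CM field.
No such field exists, since $x\bar x=\sqrt p$ is not totally positive. In
Lemma~\ref{comm} this appears as a sign: if $\zeta$ has order $m=2n$, then
$\tau(x)=-x$. The automorphism $\theta$ serves to cancel this sign.
\end{rem}

\end{document}
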